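\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GWP}{\textsf{GWP}}
\newcommand{\HatCay}{\widehat{\Gamma}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that the generalised word problem for a parabolic
subgroup is real-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciobanu, Holt and Rees showed that a real-time Turing machine can decide
membership of a parabolic subgroup in a finitely generated group that is
hyperbolic relative to virtually abelian subgroups. We give a short proof,
which runs Dehn's algorithm on paths in the coned-off Cayley graph and uses
only the hyperbolicity and fineness of that graph.

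The same method shows that every quasiconvex subgroup of a hyperbolic group
has real-time generalised word problem, as those authors conjectured.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a finite inverse-closed generating set of a group $G$, and write
$\ol w$ for the element of $G$ represented by a word $w\in X^*$. For $H\le G$,
the {\em generalised word problem} is the language
$\GWP(G,H)=\{w\in X^*:\ol w\in H\}$. We are concerned with when this language
is {\em real-time}, that is, recognised by a deterministic multitape Turing
machine that makes one move for each letter of its input. Our arguments apply
to any choice of $X$.

For $H$ trivial, the real-time property was established by Holt \cite{Holt}
for hyperbolic groups, and by Holt and Rees \cite{HoltRees} for finitely
generated nilpotent groups and geometrically finite hyperbolic groups. Our
purpose is to give a simple proof of the following theorem of Ciobanu, Holt and
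Rees \cite[Theorem 1.1]{CHR}. As in their paper, relative hyperbolicity is
meant in the sense of Osin \cite{Osin}.

\begin{theorem}
\label{thm:relhyp}
Let $G$ be a finitely generated group that is hyperbolic relative to a family
of virtually abelian subgroups, and let $H$ be a member of that family. Then
$\GWP(G,H)$ is a real-time language.
\end{theorem}

The proof in \cite{CHR} starts from the extended Dehn algorithms of Goodman
and Shapiro \cite{GoodmanShapiro}. In order to apply a theorem of
\cite{HoltRees}, it bounds the number of symbols in a reduced word linearly in
terms of the distance to $H$ in the word metric. That bound is obtained from
results of Antol\'in and Ciobanu \cite{AntolinCiobanu}, together with a
comparison of parabolic subwords by bounded coset penetration.

We use none of these results, because we need no such bound. Our machine stores
a locally geodesic path in the coned-off Cayley graph, and records in counters
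the parabolic element by which the path turns at each cone vertex. Each
reduction takes bounded time, however large the counters are, and removes at
least one edge. So we need only bound the number of {\em edges} of the path,
and that bound holds for local geodesics in any hyperbolic graph.

Several of the ingredients are familiar. Shortening a path to a relative local
geodesic is Farb's method for the word problem \cite[Theorem 3.7]{Farb}; see
also \cite[Lemma 5.1]{Bumagin}. Fineness is due to Bowditch \cite{Bowditch},
and was put to algorithmic use by Dahmani \cite{Dahmani}. A finite list of
forbidden subwords, playing a role like that of our Lemma~\ref{lem:finite},
appears in \cite[Theorem 5.2]{AntolinCiobanu}. Running Dehn's algorithm on two
stacks goes back at least to \cite{DomanskiAnshel}. The device of letting a
machine fall behind its input, provided that it catches up on accepted words,
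is that of Galil \cite{Galil} and of \cite{Holt,HoltRees}.

A subgroup $H$ is {\em quasiconvex} if, for some $\sigma$, every geodesic of
the Cayley graph with both ends in $H$ stays within distance $\sigma$ of $H$.
The next statement is conjectured in \cite{CHR}, and is proved there
(Theorem 1.2) under an extra assumption of almost malnormality or an extra
assumption on centralisers. It follows from a small change to our algorithm.

\begin{theorem}
\label{thm:qc}
If $H$ is a quasiconvex subgroup of a hyperbolic group $G$, then $\GWP(G,H)$
is a real-time language.
\end{theorem}

Section~\ref{sec:relhyp} recalls two standard geometric facts and constructs
our reduction rules, and Section~\ref{sec:realtime} proves a criterion for a
language to be real-time. The two theorems are proved in
Sections~\ref{sec:main} and~\ref{sec:qc}.

\section{Relatively hyperbolic groups}
\label{sec:relhyp}

Let $G=\langle X\rangle$ be relatively hyperbolic. By \cite[Theorem 1.1]{Osin}
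there are finitely many parabolic subgroups $H_1,\ldots,H_m$, and each is
finitely generated. We put $H_0=\{1\}$.

The {\em coned-off Cayley graph} $\HatCay$ has a vertex of {\em type} $i$ for
each coset $gH_i$, where $0\le i\le m$. The vertices of type $0$ are the
elements of $G$, and the others are called {\em cone vertices}. Each $g\in G$
is joined to $gx$ for $x\in X$, and to $gH_i$ for $1\le i\le m$. All edges have
length $1$, all paths are edge paths, and $d$ denotes distance in $\HatCay$.
The group $G$ acts on $\HatCay$ by left multiplication.

\begin{property}[{\cite[Proposition 4.28]{DGO}}]
\label{prop:fine}
The graph $\HatCay$ is hyperbolic. For each $i\ge1$ and each $N$, only finitely
many elements of $H_i$ can be joined to $1$ by a path of length at most $N$
that avoids the cone vertex $H_i$.
\end{property}

This is one of the standard equivalent definitions of relative hyperbolicity,
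the second condition being a form of fineness. In \cite{DGO} it is stated for
the Cayley graph over $X\sqcup H_1\sqcup\cdots\sqcup H_m$, and for paths that
use no $H_i$-labelled edge with its ends in $H_i$. Replacing each passage
through a cone vertex by a single edge shows that the two graphs are
quasi-isometric, and converts our paths into paths of that kind.

Fix an integer $\delta\ge1$ such that each side of any geodesic triangle in
$\HatCay$ lies within $\delta$ of the union of the other two, and put
$k=12\delta+1$. We call a path {\em locally geodesic} if all of its subpaths of
length at most $k$ are geodesic.

\begin{property}[{\cite[Theorem III.H.1.13]{BH}}]
\label{prop:local}
A locally geodesic path from $v$ to $v'$ lies within $2\delta$ of any geodesic
from $v$ to $v'$, and its length $n$ is at most $3d(v,v')$.
\end{property}

The cited theorem, applied to $12\delta$-local geodesics, gives the first
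assertion and the bound $n\le 2d(v,v')+4\delta$. Our bound follows, since
$4\delta<n/3$ if $n>k$, and $n=d(v,v')$ otherwise.

We describe paths by words, much as one does in a graph of groups. Each letter
leads from one type to another, and has a {\em value} in $G$.
\begin{itemize}
\item The {\em edge letters} are the generators $x\in X$, which lead from $0$
to $0$ and have value $x$, and symbols $t_i$ and $t_i^{-1}$ for $1\le i\le m$,
which lead from $0$ to $i$ and from $i$ to $0$ respectively, and have value $1$.
\item For $0\le i\le m$, each $h\in H_i$ gives a letter called a {\em turn},
which leads from $i$ to $i$ and has value $h$.
\end{itemize}
A {\em route} is a word $u$ in which each letter starts at the type where the
previous one ends. We write $\ol u$ for the product of the values of its
letters, and $\|u\|$ for the number of its edge letters.

When read from $g\in G$, a route $u$ traces a path of length $\|u\|$: after a
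prefix $p$ that ends at type $j$ we are at the vertex $g\ol pH_j$. Thus an edge
letter crosses an edge, and a turn stays at the same vertex. Changing $g$ only
translates the path. Conversely, any path from $gH_i$ to $g'H_j$ is traced from
$g$ by a route from type $i$ to type $j$ with value $g^{-1}g'$. Indeed, at each
cone vertex we turn to the element of the coset through which the path leaves,
and at the last vertex we turn to $g'$.

A {\em detour} is a route $e_1h_1e_2\cdots h_{n-1}e_n$, with edge letters
$e_j$, turns $h_j$ and $1\le n\le k$, whose path is not geodesic although all
of its proper subpaths are.

\begin{lemma}
\label{lem:finite}
There are only finitely many detours.
\end{lemma}

\begin{proof}
It suffices to show that only finitely many turns occur in detours. Let
$v_0,\ldots,v_n$ be the path of a detour, and let $\gamma$ be a geodesic from
$v_0$ to $v_n$. Turns of type $0$ are trivial, so consider a turn $h_j$ of type
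$i\ge1$. Then $v_{j-1}=g$, $v_j=gH_i$ and $v_{j+1}=gh_j$ for some $g\in G$.

The subpaths $v_0,\ldots,v_j$ and $v_j,\ldots,v_n$ are geodesic, so each visits
$v_j$ just once. Also $\gamma$ avoids $v_j$, since otherwise its length would
be $j+(n-j)=n$. So by going back from $v_{j-1}$ to $v_0$, along $\gamma$, and
back from $v_n$ to $v_{j+1}$, we join $g$ to $gh_j$ by a path of length less
than $2k$ that avoids $gH_i$. Translate by $g^{-1}$ and apply
Property~\ref{prop:fine}.
\end{proof}

For each detour $u$, we fix a route $\rho(u)$ that traces a geodesic and has
the same initial type, final type and value as $u$. Then $\|\rho(u)\|<\|u\|$.
The finitely many replacements $u\to\rho(u)$ are our reduction rules. For
example, if $1\ne x\in X\cap H_i$, then $t_i^{-1}\,1\,x$ is a detour, and we
may replace it by the turn $x$ followed by $t_i^{-1}$. Let $M$ be an upper
bound for the number of letters in the routes $\rho(u)$.

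\section{Real-time Turing machines}
\label{sec:realtime}

An {\em on-line machine} for $L\subseteq X^*$ is a deterministic Turing machine
with finitely many work tapes that receives its input one letter at a time.
After each letter it makes finitely many moves, and then waits for the next in
a state that shows whether the input so far lies in $L$. By the usual tape
compression \cite{HartmanisStearns}, $L$ is real-time if it has an on-line
machine that makes a bounded number of moves for each letter.

The following criterion is a version of Galil's predictability condition
\cite{Galil}. We include its proof.

\begin{proposition}
\label{prop:realtime}
Let $P$ be an on-line machine for $L$. Suppose that there is a constant $C$
such that, whenever $w_1w_2\in L$ with $w_2$ non-empty, $P$ makes at most
$C|w_2|$ moves in processing $w_2$ after $w_1$. Then $L$ is real-time.
\end{proposition}

\begin{proof}
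We give $P$ two extra tapes as buffers. Arriving letters are appended to one of
them, while $P$ takes its input from the other, erasing it as it goes. When $P$
needs a letter and only the first buffer is non-empty, the buffers exchange
roles and the head of the non-empty one is rewound. Each letter is passed once
in rewinding and once in reading, so fetching $n$ letters costs at most $bn$
moves, for a constant $b$. We call the new machine {\em idle} if $P$ is waiting
and both buffers are empty.

Fix an integer $c>C+b$. For each input letter the new machine performs one
{\em round}: it stores the letter, and then makes $c$ moves of fetching and of
running $P$, stopping early only if it becomes idle. It accepts if it is then
idle and $P$ accepts. Clearly every accepted word lies in $L$, and the empty
word is treated correctly.

Now let $w\in L$ be non-empty. Write $w=w_1w_2$, where $w_1$ is the longest
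proper prefix after which the machine is idle; the empty prefix is one such.
If the machine were not idle after $w$, it would have made $c|w_2|$ moves on
$w_2$ without finishing, whereas $(C+b)|w_2|$ moves suffice. So it is idle, and
it accepts $w$.
\end{proof}

\section{The proof of Theorem \ref{thm:relhyp}}
\label{sec:main}

We may assume that $H=H_1$. We describe an on-line algorithm, count its steps,
and then show that each step takes a bounded number of moves.

\paragraph{The algorithm.}
We keep a route $s=h_0e_1h_1\cdots e_nh_n$, in which turns and edge letters
alternate, and a word $q$ of pending letters. Initially $s=1\,t_1^{-1}\,1$ and
$q$ is empty. On receiving $x\in X$ we set $q=x$, and repeat the following
{\em step} until $q$ is empty. Remove the first letter $a$ of $q$, and then:
\begin{itemize}
\item[(a)] if $a$ is a turn, replace the last turn $h_n$ of $s$ by the product
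$h_na$;
\item[(b)] if $a$ is an edge letter and $sa=s'u$ for a detour $u$ (necessarily
unique), replace $s$ by $s'$ and $q$ by $\rho(u)q$;
\item[(c)] otherwise, append $a$ and a trivial turn to $s$.
\end{itemize}
When $q$ is empty, we accept if and only if $\|s\|=1$.

Let $w$ be the input received so far. The steps preserve two conditions:
\begin{itemize}
\item[(1)] $sq$ is a route from type $1$ to type $0$ with value $\ol w$;
\item[(2)] the path of $s$ is locally geodesic.
\end{itemize}
The first is immediate from the choice of $\rho$. For the second, (a) does not
change the path and (b) replaces it by an initial subpath. In (c), a minimal
non-geodesic subpath of length at most $k$ would have to include the new edge,
so $sa$ would end in a detour, and (b) would have applied.

So when $q$ is empty, $s$ traces from $1$ a locally geodesic path from the cone
vertex $H$ to $\ol w$, and Property~\ref{prop:local} gives
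\[ \|s\|\le 3\,d(H,\ol w). \tag{$*$} \]
The neighbours of the cone vertex $H$ are exactly the elements of $H$. Hence
$\|s\|=1$ implies $\ol w\in H$. Conversely, if $\ol w\in H$ then
$\|s\|\le3\le k$, so the path is geodesic and $\|s\|=1$. Thus the algorithm
gives the right answer.

\paragraph{The number of steps.}
Let $s_1$ be the value of $s$ after a word $w_1$ has been processed, and
suppose that $w_2$ is read next. The number $\|sq\|$ rises by $1$ with each
input letter, falls by at least $1$ in (b), and is unchanged by (a) and (c). So
(b) occurs at most $\|s_1\|+|w_2|$ times. Every step removes a letter from $q$,
and letters enter $q$ only from the input or, at most $M$ at a time, through
(b). So the number of steps spent on $w_2$ is at most
\[ |w_2|+M(\|s_1\|+|w_2|). \tag{$\dagger$} \]
In particular, the processing of each letter terminates. If
$w_1w_2\in\GWP(G,H)$ and $w_2$ is non-empty, then
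$d(H,\ol{w_1})\le|w_2|+1\le2|w_2|$. Then $\|s_1\|\le6|w_2|$ by $(*)$, and so
$w_2$ takes at most $(7M+1)|w_2|$ steps.

\paragraph{The cost of a step.}
By Lemma~\ref{lem:finite}, only finitely many different letters can occur in
$q$. We store $q$ on a stack, with its first letter on top.

To store $s$ we use, for the first time, the hypothesis that the $H_i$ are
virtually abelian. Choose in each $H_i$ a free abelian subgroup of finite
index, a basis of it, and a right transversal containing $1$. Each turn is then
uniquely a product $z\tau$, where $\tau$ is in the transversal and
$z=(z_1,\ldots,z_r)$ is an integer vector; we pad with zeros so that $r$ is
independent of $i$. We keep $r+1$ versions of $s$ on stacks numbered
$0,\ldots,r$, with the end of $s$ on top. All of them contain the edge letters
of $s$. On stack $0$ each turn $z\tau$ is written as $\tau$, and on stack
$\nu\ge1$ it is written as $|z_\nu|$ copies of the sign of $z_\nu$.

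For (a), we look up $\tau a=z'\tau'$ in a finite table. Since
$(z\tau)a=(z+z')\tau'$, we change the top symbol of stack $0$, and add a
bounded integer to the number at the top of each other stack. For (b), we must
test whether $s$ ends in one of finitely many fixed words
$e_1h_1\cdots e_jh_j$. As the edge letters separate the turns, this happens
exactly when each stack ends in its own version of that word, and deleting
these bounded strings leaves the versions of $s'$. For (c), we push at most two
symbols onto each stack. Finally, $\|s\|=1$ exactly when stack $0$ holds three
symbols.

Each of these operations takes a bounded number of moves, as does writing the
initial value of $s$ when the first letter arrives. So we have an on-line
machine for $\GWP(G,H)$ that satisfies the hypothesis of
Proposition~\ref{prop:realtime}, and Theorem~\ref{thm:relhyp} follows. \qed

\section{The proof of Theorem \ref{thm:qc}}
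\label{sec:qc}

Let $H$ be quasiconvex in the hyperbolic group $G$, with integer constant
$\sigma$, and put $R=3\delta+\sigma+1$. We take $m=0$ in
Section~\ref{sec:relhyp}, so that $\HatCay$ is the ordinary Cayley graph. All
turns are trivial and we omit them, so routes are words over $X$. Here
$d(H,g)$ is the distance from $g$ to the subset $H$, which is the length of a
shortest word representing an element of $Hg$.

We run the algorithm of Section~\ref{sec:main} with $s$ initially empty, and
accept when $s$ is empty. We add one further case, which is tried first:
\begin{itemize}
\item[(b$'$)] if $|sa|\le R$ and $H\ol{sa}=H\ol y$ for some word $y$ shorter
than $sa$, replace $s$ by the empty word and $q$ by $yq$.
\end{itemize}
We fix one $y$ for each of the finitely many such words $sa$. These rules are
of the kind used in \cite[Section 6]{CHR}; only the estimate below is new.

At all times $H\ol{sq}=H\ol w$, the path of $s$ is locally geodesic, and
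$d(H,\ol p)=|p|$ for each prefix $p$ of $s$ with $|p|\le R$. We claim that
\[ |s|\le(R+9\delta+3)\,d(H,\ol s). \tag{$**$} \]
This is clear if $|s|\le R$. Otherwise let $g=\ol s$, let $v$ be the vertex
reached from $1$ by the first $R$ letters of $s$, and let $h$ be an element of
$H$ closest to $g$. By Property~\ref{prop:local}, $v$ is within $2\delta$ of a
geodesic $[1,g]$, and hence within $3\delta$ of $[1,h]\cup[h,g]$. It is not
within $3\delta$ of $[1,h]$, because $d(H,v)=R>3\delta+\sigma$. So $g\ne h$,
and $v$ is within $3\delta$ of $[h,g]$. Applying Property~\ref{prop:local} to
the rest of $s$, we obtain
\[ |s|-R\le3\,d(v,g)\le9\delta+3\,d(H,g), \]
and $(**)$ follows since $d(H,g)\ge1$.

By $(**)$, when $q$ is empty we have $\ol w\in H$ if and only if $s$ is empty.
Each step takes a bounded number of moves. The bound $(\dagger)$ still holds if
we take $M\ge R$ and count (b$'$) together with (b). If
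$w_1w_2\in\GWP(G,H)$, then $d(H,\ol{w_1})\le|w_2|$, so by $(**)$ this bound is
at most a constant multiple of $|w_2|$. Proposition~\ref{prop:realtime}
completes the proof. \qed

\end{document}
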